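\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqp}{\mathbb{F}_{q^p}}
\newcommand{\Fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\units}{(\mathbb{Z}/p)^\times}
\newcommand{\divp}{\langle p\rangle}
\newcommand{\lpow}{[\![}
\newcommand{\rpow}{]\!]}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of Marsh's theorem on the\\ Morava $E$-theory of $GL_p(\Fq)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By applying a Gysin sequence to a Sylow subgroup and then factorising a single power series, we give an elementary
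proof of Marsh's structure theorem for the Morava $E$-theory of $BGL_p(\Fq)$, where $p$ divides $q-1$. The argument
works at all heights and recovers his explicit basis. It uses neither Tanabe's theorem, generalised characters,
$K(n)$-local duality nor level structures, and there are no spectral sequences to compute.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $E$ be Morava $E$-theory at a prime $p$, and let $q$ be a prime power congruent to $1$ mod $p$. Tanabe
(\cite{Tanabe}) presented the Morava $K$-theory of $BGL_d(\Fq)$ as a ring of Galois coinvariants. In his thesis
(\cite{Marsh}), Marsh lifted this presentation to $E$-theory and went on to find the structure of the ring for
$d=p$, the first dimension in which the Sylow $p$-subgroups are non-abelian. His proof combines Tanabe's theorem
with the rational results of Hopkins, Kuhn and Ravenel (\cite{HKR}), the spectral sequence of a wreath product, and
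Strickland's work on level structures and duality (\cite{FSFG}, \cite{Duality}). The hardest step is to show that
restriction to the maximal torus has principal kernel, which he does by a nilpotence calculation in Morava
$K$-theory.

Hutchinson, Marsh and Strickland (\cite{HMS}) later treated all dimensions, for odd $p$; in particular their
Theorem 1.1(d) generalises the statement about the kernel. They too use Tanabe's theorem, generalised characters
and duality, along with a determination of the Atiyah--Hirzebruch spectral sequence. We do not reprove their results
for $d>p$. Our aim is to show that Marsh's theorem needs none of these tools.

\subsection{Outline}

Section \ref{sec:prelim} lists the general facts that we assume, and Section \ref{sec:groups} describes a Sylow
$p$-subgroup $P$ of $GL_p(\Fq)$. In Section \ref{sec:ring} we prove Marsh's theorem (Theorem \ref{main}), which
compares $E^0(BGL_p(\Fq))$ with two simpler rings, through a map $\beta$ coming from the torus and a map $\alpha$
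coming from $\Fqp^\times$.

The idea is that a class $f\in\ker(\beta)$ is determined by one power series in two Euler classes $w$ and $x$.
Symmetry makes this series divisible by $w^{p-1}$. Vanishing on a diagonalisable subgroup gives a further factor
$[p^v](x)$, where $p^v$ is the $p$-part of $q-1$. The map $\alpha$ sets $[p^v](x)$ equal to $w$, so $w^p$ divides
$\alpha(f)$. If $\alpha(f)=0$ then the series has more factors than its degree allows, and so $f=0$. These two
statements form Proposition \ref{key}, from which the theorem follows quickly.

This divisibility argument is the part that we believe to be new. The subgroups and classes that enter it, and the
substitution $w=[p^v](x)$, are taken from \cite{Marsh}, as are the bases in Propositions \ref{beta} and
\ref{alpha}. The use of Chern classes of the Brauer lift, and the detection of the cohomology of a wreath product
on its base and diagonal, go back to Quillen (\cite{QuillenAdams}, \cite{QuillenGL}). Lemma \ref{form} is a version
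of known results on wreath products (see \cite{Hunton}, \cite[Theorem 3.2(c)]{BP} and
\cite[Section 6.4]{Marsh}), for which we give a direct proof.

\subsection{Notational conventions}

\begin{itemize}
\item The theory $E$ has height $n\geq 1$, with $E^*=\mathbb{Z}_p\lpow u_1,\ldots,u_{n-1}\rpow[u,u^{-1}]$. We fix a
coordinate in $E^0(\mathbb{C}P^\infty)$, so that all Chern classes lie in degree zero. Its formal group law is $F$,
and $\divp(x)=[p](x)/x$.
\item We put $v=v_p(q-1)$ and assume that $v\geq 1$, and that $v\geq 2$ if $p=2$. Marsh's setting is that of odd
$p$, and the theorem can fail when $p^v=2$ (Remark \ref{two}).
\item We put $M=p^{nv}$ and $N=M(p^n-1)/p$.
\item An element of a ring is \emph{regular} if it is not a zero divisor, and $a\sim b$ means that $a$ and $b$
differ by a unit factor.
\item We fix an embedding $\Fqbar^\times\to S^1$ and use it to regard eigenvalues as complex numbers.
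\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal group laws and Weierstrass series}

For any formal group law we have $a-_Fb\sim a-b$ and $[k](a)=ka$ mod $a^2$. In our case it follows that
$\divp(a)=p$ mod $a$, and that $[k](a)\sim a$ when $p\nmid k$.

Let $R$ be a complete local Noetherian ring. A series $e\in R\lpow x\rpow$ has \emph{Weierstrass degree} $m$ if its
reduction modulo the maximal ideal of $R$ is a unit multiple of $x^m$. For instance, $[p^k](x)$ has Weierstrass
degree $p^{nk}$ over $E^0$.

\begin{lem}\label{weier} If $e$ has Weierstrass degree $m$ then $R\lpow x\rpow/e$ is free over $R$, and any $m$
series of Weierstrass degrees $0,1,\ldots,m-1$ form a basis.\end{lem}
\begin{proof} The module is free of rank $m$ by the preparation theorem. The given series are a basis modulo the
maximal ideal of $R$, so Nakayama's lemma applies.\end{proof}

\subsection{Classifying spaces}

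We assume the following standard facts about a finite group $G$.
\begin{enumerate}
\item[(a)] If $G$ is a product of cyclic groups of orders $m_i$, and $x_i$ is the Euler class of a faithful
character of the $i^\text{th}$ factor, then $E^*(BG)=E^*\lpow x_1,\ldots,x_r\rpow/([m_i](x_i))$
(\cite[Lemmas 5.7 and 5.9]{HKR}). This lies in even degrees and is unchanged on restricting to the $p$-part of $G$.
\item[(b)] Inner automorphisms act trivially on $E^0(BG)$. For $H\leqslant G$ the transfer satisfies
$\tr(\res(r)s)=r\tr(s)$, and if $H$ is normal then $\res\tr(s)=\sum_{g\in G/H}g^*s$. Restriction to a subgroup of
index prime to $p$ is injective. (See \cite[Chapter 4]{Adams} for transfers.)
\item[(c)] The $E^0$-module $E^0(BG)$ is finitely generated (\cite[Corollary 4.4]{GS}).
\end{enumerate}

\begin{lem}\label{gysin} Let $\pi:P\to S^1$ be a character of a finite group, with Euler class $w$ and abelian
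kernel $H$. Then the kernel of $\res:E^0(BP)\to E^0(BH)$ is generated by $w$.\end{lem}
\begin{proof} Let $X=EP\times_P S^1$ be the circle bundle over $BP$ associated to $\pi$. By the Gysin sequence, $w$
generates the kernel of $E^0(BP)\to E^0(X)$. The space $X$ is also a bundle over the circle $S^1/\pi(P)$ with fibre
$BH$, and the composite $BH\to X\to BP$ induces $\res$. The cofibre of $BH\to X$ is $\Sigma(BH_+)$, and
$E^{-1}(BH)=0$ by (a). Hence $E^0(X)\to E^0(BH)$ is injective.\end{proof}

\subsection{Chern classes}

By a classical theorem of Green (\cite[Theorem 1]{Green}), there is a virtual complex representation $V$ of
$GL_d(\Fq)$ whose character at $g$ is the sum in $\mathbb{C}$ of the eigenvalues of $g$. We define classes in
$E^0(BGL_d(\Fq))$ by
$$c_i=c_i(V),\qquad t=c_d(\psi^{p^v}V),$$
where $\psi^{p^v}$ is the Adams operation. Suppose that on some subgroup the eigenvalues are given by $d$
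characters, with Euler classes $z_1,\ldots,z_d$. Then $V$ restricts to the sum of these characters. Hence $c_i$
restricts to the $i^\text{th}$ elementary symmetric function of the $z_j$, and $t$ restricts to
$\prod_j[p^v](z_j)$.

\section{The $p$-local structure of $GL_p(\Fq)$}\label{sec:groups}

As $p^v>2$, the binomial theorem gives $v_p(q^i-1)=v+v_p(i)$, and therefore
\begin{equation}\label{order}
v_p(|GL_d(\Fq)|)=\sum_{i=1}^d v_p(q^i-1)=dv+v_p(d!).
\end{equation}
Write $G=GL_p(\Fq)$. Let $T$ be the group of diagonal matrices, $T_{(p)}$ its $p$-part and $\Delta$ the group of
scalar matrices in $T_{(p)}$. Index the coordinates by $\mathbb{Z}/p$, let $\gamma$ be the permutation matrix of
$i\mapsto i+1$ and put $C_p=\langle\gamma\rangle$. By (\ref{order}), $P=C_p\ltimes T_{(p)}$ is a Sylow $p$-subgroup
of $G$.

The $p$-part $A=\langle a\rangle$ of $\Fqp^\times$ has order $p^{v+1}$. Put $\zeta=a^{p^v}$. Since $a^p$ lies in
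$\Fq$ and $a$ does not, the minimal polynomial of $a$ is $X^p-a^p$, with roots $a\zeta^j$. We embed $\Fqp^\times$ in
$G$ using the basis $1,a,\ldots,a^{p-1}$. Then $a=\gamma\cdot\diag(1,\ldots,1,a^p)$, so $A\leqslant P$.

Let $\pi:P\to S^1$ be the character with kernel $T_{(p)}$ and $\pi(\gamma)=\zeta$. Let $\lambda$ denote both the
inclusion $A\to\Fqbar^\times$ and the projection $C_p\times\Delta\to\Delta\leqslant\Fq^\times$. We write $w$ and $x$
for the Euler classes of $\pi$ and $\lambda$. On $A$ we have $\pi=\lambda^{p^v}$, and so $w=[p^v](x)$.

\begin{lem}\label{restrict} The group $C_p\times\Delta$ is conjugate in $G$ to a subgroup of $T$. On both $A$ and
$C_p\times\Delta$, the classes $c_p$ and $t$ restrict respectively to
$$y=\prod_{j=0}^{p-1}\big(x+_F[j](w)\big)\qquad\text{and}\qquad [p^v](x)^p.$$\end{lem}
\begin{proof} The eigenvalues $\zeta^j$ of $\gamma$ are distinct and lie in $\Fq$, which gives the first claim. The
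eigenvalues of $a$ are the $a\zeta^j$. Thus, on either subgroup, the eigenvalues are given by the characters
$\lambda\pi^j$ for $0\leq j<p$, and $(\lambda\pi^j)^{p^v}=\lambda^{p^v}$.\end{proof}

\section{The ring $E^0(BGL_d(\Fq))$}\label{sec:ring}

\subsection{Restriction to the torus}

Let $T_d\leqslant GL_d(\Fq)$ be the group of diagonal matrices. By (a) and Lemma \ref{weier}, the ring
$E^0(BT_d)=E^0\lpow x_1,\ldots,x_d\rpow/([p^v](x_i))$ is free over $E^0$ on the monomials with all exponents less
than $M$. The group $\Sigma_d$ permutes this basis, and by (b) restriction gives a map
$\beta:E^0(BGL_d(\Fq))\to E^0(BT_d)^{\Sigma_d}$. Note that $\beta(t)=\prod_i[p^v](x_i)=0$.

\begin{prop}\label{beta} The $E^0$-module $E^0(BT_d)^{\Sigma_d}$ is free and $\beta$ is surjective. If $d<p$ then
$\beta$ is an isomorphism.\end{prop}
\begin{proof} The orbit sums of the basic monomials form a basis for the invariants. Each is a symmetric
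polynomial, and hence a polynomial in the $\beta(c_i)$. If $d<p$ then $T_d$ has index prime to $p$ by
(\ref{order}), so $\beta$ is also injective.\end{proof}

\subsection{Dimension $p$}

From now on $d=p$. We have $E^0(B\Fqp^\times)=E^0(BA)=E^0\lpow x\rpow/[p^{v+1}](x)$, and we put
$$D=E^0(BA)/\divp(w)=E^0\lpow x\rpow/\divp([p^v](x)).$$
The group $\Gamma=\Gal(\Fqp/\Fq)$ acts on $A$ by the maps $a\mapsto a\zeta^j$. These fix $w$ and send $x$ to
$x+_F[j](w)$, so $\Gamma$ acts on $D$. The elements of $\Gamma$ are $\Fq$-linear, so they lie in $G$ and act on $A$
by conjugation. Restriction therefore gives a map $\alpha:E^0(BG)\to D^\Gamma$. Another basis for $\Fqp$ would give
a conjugate embedding in $G$, and hence the same map.

\begin{theorem}[{Marsh, \cite[Section 6.4]{Marsh}}]\label{main} The $E^0$-algebra maps
$$E^0(BT)^{\Sigma_p}\overset{\beta}{\longleftarrow}E^0(BGL_p(\Fq))\overset{\alpha}{\longrightarrow}D^\Gamma$$
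have the following properties.
\begin{enumerate}
\item Each is surjective, and $\ker(\alpha)\cap\ker(\beta)=0$.
\item Together they induce an isomorphism
$$\mathbb{Q}\otimes E^0(BGL_p(\Fq))\simeq(\mathbb{Q}\otimes E^0(BT)^{\Sigma_p})\times(\mathbb{Q}\otimes D^\Gamma).$$
\item Both kernels are $E^0$-module summands, and $\ker(\beta)$ is the principal ideal generated by $t$.
\item $\ker(\alpha)=\ann(\ker(\beta))$ and $\ker(\beta)=\ann(\ker(\alpha))$.
\end{enumerate}\end{theorem}

We first identify the target of $\alpha$, and then study the kernel of $\beta$.

\subsection{The ring $D^\Gamma$}

\begin{prop}\label{alpha} The element $w$ is regular in $D$ and divides $p$. The ring $D^\Gamma$ is free over $E^0$
on $1,y,\ldots,y^{N-1}$, and $\alpha$ is surjective.\end{prop}
\begin{proof} As series in $x$, $\divp([p^v](x))$ has Weierstrass degree $pN$ and $y=\prod_j[1+jp^v](x)$ has
Weierstrass degree $p$. By Lemma \ref{weier}, the $x^iy^k$ with $0\leq i<p$ and $0\leq k<N$ form a basis for $D$. In
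particular $p$ is regular in $D$. Since $\divp(w)=0$, the element $w$ divides $p$ and so is regular too.

By Lemma \ref{restrict} we have $y=\alpha(c_p)\in D^\Gamma$, so it remains to show that the $y^k$ span $D^\Gamma$.
Write $s\in D^\Gamma$ as $\sum_{i<p}s_ix^i$, with each $s_i$ in the span of the $y^k$. Applying $\Gamma$, we see that
the polynomial $\sum_{i<p}s_iX^i-s$ vanishes at the $p$ points $x+_F[j](w)$. The difference of any two of these
points is a unit multiple of $w$, so their Vandermonde determinant is regular. The polynomial is therefore zero,
and $s=s_0$.\end{proof}

\subsection{Restriction to the Sylow subgroup}

The projection $P\to C_p$ makes $E^0(BP)$ an algebra over the local ring $E^0(BC_p)=E^0\lpow w\rpow/[p](w)$. We let
$k\in\units$ act on the latter by $w\mapsto[k](w)$.

\begin{lem}\label{form} If $f\in\ker(\beta)$ then the restriction of $f$ to $P$ can be written as
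$\sum_{i=0}^{M-1}f_ic_p^i$, where each $f_i\in E^0(BC_p)$ is $\units$-invariant and divisible by
$w^{p-1}$.\end{lem}
\begin{proof} Put $S=E^0(BP)$. Restriction maps $S$ into $E^0(BT_{(p)})^{C_p}$, which is spanned by the orbit sums
of the basic monomials. The sum over a free orbit is the restriction of a transfer. The remaining orbits are the
monomials $(x_1\cdots x_p)^i$ with $i<M$, which are the restrictions of the $c_p^i$. Thus Lemma \ref{gysin} gives
$$S=\tr(E^0(BT_{(p)}))+\sum_{i<M}E^0c_p^i+wS.$$
Now multiply by $w$. This kills the transfers, since $w\tr(s)=\tr(\res(w)s)=0$. By (c) and Nakayama's lemma, $wS$ is
therefore generated over $E^0(BC_p)$ by the $wc_p^i$ with $i<M$. The restriction of $f$ lies in $wS$ by Lemma
\ref{gysin}, so it has the form $\sum_{i<M}f_ic_p^i$ with $f_i\in(w)$.

For $k\in\units$, the permutation matrix of $i\mapsto ki$ normalises $P$ and conjugates $\gamma$ to $\gamma^k$. It
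thus sends $w$ to $[k](w)$, while it fixes $f$ and $c_p$ because they come from $G$. Averaging over $k$, we may
assume that each $f_i$ is invariant. Finally, for $0<j<p-1$ the quotient $(w^j)/(w^{j+1})$ of ideals of $E^0(BC_p)$
is an $\mathbb{F}_p$-vector space on which $k$ acts as multiplication by $k^j$. It has no non-zero invariants, and so
$f_i\in(w^{p-1})$.\end{proof}

\subsection{The kernels of $\alpha$ and $\beta$}

Let $R=E^0\lpow w\rpow/\divp(w)$. This is a complete local ring, free over $E^0$, in which $w$ divides $p$. It is the
quotient of $E^0(BC_p)$ by the annihilator of the ideal $(w)$, so it inherits the action of $\units$. We extend the
action to $R\lpow x\rpow$ by fixing $x$. For $k\in\mathbb{Z}/p$ put
$$e_k=[p^v](x)-[k](w)\in R\lpow x\rpow,\qquad D_k=R\lpow x\rpow/e_k.$$
Each $e_k$ has Weierstrass degree $M$, so $D_k$ is free over $R$. Hence $w$ is regular in $R$ and in every $D_k$. By
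(a), two of these rings come from subgroups of $P$:
$$D_0=E^0(B(C_p\times\Delta))/\divp(w),\qquad D_1=E^0(BA)/\divp(w)=D.$$

\begin{prop}\label{key} Let $f\in\ker(\beta)$. Then $\alpha(f)\in w^pD$, and if $\alpha(f)=0$ then $f=0$.\end{prop}
\begin{proof} Take $f_i$ as in Lemma \ref{form}. Regard $y=\prod_j(x+_F[j](w))$ as an element of $R\lpow x\rpow$,
where it is invariant and has Weierstrass degree $p$, and put
$$\phi=\sum_{i=0}^{M-1}f_iy^i\in R\lpow x\rpow.$$
This series is invariant and divisible by $w^{p-1}$. By Lemma \ref{restrict} it has the same images as $f$ in $D_0$
and $D_1$. The image in $D_0$ is zero, since $C_p\times\Delta$ is conjugate to a subgroup of $T$. The image in $D_1$
is $\alpha(f)$.

Write $\phi=w^{p-1}\phi'$. As $w$ is regular in $D_0$, the series $\phi'$ vanishes there and so is divisible by
$e_0$. But $e_0=w$ in $D_1$, whence $\alpha(f)\in w^pD$.

Now suppose that $\alpha(f)=0$. Then $\phi$ is divisible by $e_0$ and by $e_1$, and so, being invariant, by every
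$e_k$. For $j\neq k$ the image of $e_j$ in $D_k$ is $[k](w)-[j](w)\sim w$, which is regular. We can therefore remove
the factors one at a time, and $e=e_0e_1\cdots e_{p-1}$ divides $\phi$. Since $e$ has Weierstrass degree $pM$, Lemma
\ref{weier} shows that $1,y,\ldots,y^{M-1}$ are part of an $R$-basis for $R\lpow x\rpow/e$. Thus each $f_i$ vanishes
in $R$.

Write $f_i=wf_i'$ in $E^0(BC_p)$. As $w$ is regular in $R$, the element $f_i'$ is a multiple of $\divp(w)$, and so
$f_i=0$ in $E^0(BC_p)$. Hence $f$ restricts to zero on the Sylow subgroup $P$, and $f=0$ by (b).\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Part 1 is contained in Propositions \ref{beta}, \ref{alpha} and
\ref{key}. The targets of $\alpha$ and $\beta$ are free over $E^0$, so both kernels are summands.

We have $\beta(t)=0$, and $\alpha(t)=w^p$ by Lemma \ref{restrict}. Since $w$ is regular and $\Gamma$-invariant,
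\begin{equation}\label{image}
w^pD\cap D^\Gamma=w^pD^\Gamma=\alpha(tE^0(BG)).
\end{equation}
Given $f\in\ker(\beta)$, Proposition \ref{key} thus provides $r\in E^0(BG)$ with $\alpha(f)=\alpha(tr)$. Then $f-tr$
lies in both kernels, so $f=tr$. This completes part 3.

As $w$ divides $p$, equation (\ref{image}) also provides $\epsilon\in\ker(\beta)$ with $\alpha(\epsilon)=p^p$. Put
$\epsilon'=p^p-\epsilon$, so that $\epsilon'\in\ker(\alpha)$ and $\beta(\epsilon')=p^p$. The injective map
$(\beta,\alpha)$ sends $\epsilon'r+\epsilon s$ to $p^p(\beta(r),\alpha(s))$. Its cokernel is therefore killed by
$p^p$, which gives part 2.

For part 4, the kernels annihilate each other because their intersection is zero. Conversely, if $r$ annihilates
$\ker(\beta)$ then $p^p\alpha(r)=\alpha(r\epsilon)=0$, and so $\alpha(r)=0$. Likewise, if $r$ annihilates
$\ker(\alpha)$ then $p^p\beta(r)=\beta(r\epsilon')=0$, and so $\beta(r)=0$.\end{proof}

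Marsh's generator of $\ker(\beta)$ also maps to $w^p$ under $\alpha$, so it coincides with our $t$. His basis is
now immediate.

\begin{cor} The $E^0$-module $E^0(BGL_p(\Fq))$ is free. A basis is given by the classes $tc_p^i$ for $0\leq i<N$,
together with any lift of a basis for $E^0(BT)^{\Sigma_p}$.\end{cor}
\begin{proof} The map $\alpha$ carries $\ker(\beta)$ isomorphically onto $w^pD^\Gamma$, and sends $tc_p^i$ to
$w^py^i$. Now apply Propositions \ref{beta} and \ref{alpha}.\end{proof}

\begin{rem}\label{two} The setting of the theorem in \cite{Marsh} rests on the formula $v_p(q^p-1)=v+1$, which is
derived there for odd $p$ and fails exactly when $p^v=2$. That case does have to be excluded. Take $p=2$, $q=3$ and
$n=1$. The group $GL_2(\mathbb{F}_3)$ has six conjugacy classes of elements of $2$-power order, so
$\mathbb{Q}\otimes E^0(BGL_2(\mathbb{F}_3))$ has dimension $6$ over $\mathbb{Q}_2$ by \cite[Theorem C]{HKR}. However,
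$E^0(BT)^{\Sigma_2}$ has rank $3$ and $E^0\lpow x\rpow/\langle 2\rangle([2](x))$ has rank $2$, so part 2 cannot
hold.\end{rem}

\end{document}
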